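\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\e{{\mathrm{e}}}
\def\dif{{\mathord{{\rm d}}}}
\def\eps{\varepsilon}
\def\mR{{\mathbb R}}
\def\mK{{\mathbb K}}
\def\sG{{\mathscr G}}
\def\sL{{\mathscr L}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Spectral fractional Laplacian with gradient perturbation]{A short proof of the sharp heat kernel estimates for the spectral fractional Laplacian with gradient perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song, Xie and Xie obtained two-sided, gradient and H\"older estimates for the heat kernel of the spectral fractional Laplacian with a time-dependent Kato class drift in a bounded $C^{1,1}$ domain. We give a short proof of their theorem. Duhamel's formula is solved for the gradient of the kernel, for all times at once, and the two-sided estimates are then found by integrating the gradient along a ray. No 3-P inequality for the heat kernel itself is needed.
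\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\geq1$ and $\alpha\in(1,2)$. Consider a Brownian motion $W$ in $\mR^d$, generated by $\Delta$, and an $\alpha/2$-stable subordinator $S$ independent of it. The process $W_{S_t}$ is generated by $-(-\Delta)^{\alpha/2}$, and by \cite{B-G} its transition density satisfies
\begin{equation}\label{Heat}
p(t,x,y)\asymp\frac{t}{\ell(t,x,y)^{d+\alpha}},\qquad\text{where }\ \ell(t,x,y):=|x-y|+t^{1/\alpha}.
\end{equation}
We write $f_1\preceq f_2$ if $f_1\leq Cf_2$ for a constant $C$, and $f_1\asymp f_2$ if $f_1\preceq f_2\preceq f_1$.

Bogdan and Jakubowski \cite{Bo-Ja} showed that, for bounded times, \eqref{Heat} survives the addition of a Kato class drift. They iterated Duhamel's formula and controlled the iterates by a 3-P inequality. For the stable process killed on leaving a bounded $C^{1,1}$ open set, the corresponding result is due to Chen, Kim and Song \cite{C-K-S}; a proof by iteration is given in \cite{C-S-X-X}.

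\vspace{2mm}
This paper concerns the process in which the killing comes first. Let $D$ be a bounded $C^{1,1}$ domain and $\rho(x):={\rm dist}(x,D^c)$. Denote by $p_2^D$ the transition density of $W$ killed on leaving $D$, and by $\mu(t,\cdot)$ the density of $S_t$. The heat kernel of the spectral fractional Laplacian $A:=-(-\Delta|_D)^{\alpha/2}$ is
\begin{equation}\label{sub}
r^D(t,x,y)=\int_0^\infty p_2^D(u,x,y)\mu(t,u)\dif u.
\end{equation}
Song \cite[Theorem 4.7]{Song} proved that, for each $T>0$,
\begin{equation}\label{song}
r^D(t,x,y)\asymp\left(1\wedge\frac{\rho(x)\rho(y)}{\ell(t,x,y)^2}\right)p(t,x,y)\quad\text{on }(0,T]\times D\times D.
\end{equation}
Starting from \eqref{song}, Song, Xie and Xie \cite{S-X-X} studied the operator
$$
\sL_t^{D,b}:=A+b(t,\cdot)\cdot\nabla .
$$
To state their result we put, with $\ell=\ell(t,x,y)$,
\begin{align*}
q^D(t,x,y)&:=\left(1\wedge\frac{\rho(x)}{\ell}\right)\left(1\wedge\frac{\rho(y)}{\ell}\right)p(t,x,y),\\
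g(t,x,y)&:=\left(1\wedge\frac{\rho(y)}{\ell}\right)\frac{t}{\ell^{d+\alpha+1}}.
\end{align*}

\begin{definition}[\cite{S-X-X}]\label{kato}
Let $\gamma\geq0$, and let $f$ be a function on $(0,\infty)\times D$, extended by zero to non-positive times. For $\delta>0$ set
$$
K_f^\gamma(\delta):=\sup_{t>0,\,x\in D,\,\pm}\delta^{\gamma/\alpha}\!\int_0^\delta\!\!\!\int_D\big[u^{-\gamma/\alpha}+(\delta-u)^{-\gamma/\alpha}\big]g(u,x,z)|f(t\pm u,z)|\dif z\dif u.
$$
The Kato class $\mK_D^\gamma$ consists of all $f$ with $K_f^\gamma(\delta)\to0$ as $\delta\downarrow0$.
\end{definition}

By Fatou's lemma, applied in the variable $t+u$, allowing $t=0$ does not change the supremum. For a vector field $b$ we use the same definition with the Euclidean norm $|b|$; this amounts to requiring each component to lie in $\mK_D^\gamma$.

Duhamel's formula for the heat kernel $r^{D,b}$ of $\sL^{D,b}$ has two forms:
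\begin{align}
r^{D,b}(s,x;t,y)&=r^D(t-s,x,y)\nonumber\\
&\quad+\int_s^t\!\!\!\int_Dr^{D,b}(s,x;\tau,z)\,b(\tau,z)\cdot\nabla_zr^D(t-\tau,z,y)\dif z\dif\tau,\label{Du1}\\
r^{D,b}(s,x;t,y)&=r^D(t-s,x,y)\nonumber\\
&\quad+\int_s^t\!\!\!\int_Dr^D(\tau-s,x,z)\,b(\tau,z)\cdot\nabla_zr^{D,b}(\tau,z;t,y)\dif z\dif\tau.\label{Du2}
\end{align}
Our purpose is to give a short proof of the next theorem, which is \cite[Theorem 1.3]{S-X-X}. Throughout, $\widetilde x$ denotes whichever of $x$ and $x'$ is nearer to $y$.

\begin{theorem}\label{main}
Suppose that $D\subset\mR^d$ is a bounded $C^{1,1}$ domain and that $b\in\mK_D^0$. Equation \eqref{Du1} has a solution $r^{D,b}(s,x;t,y)$, defined for $0\leq s<t$ and $x,y\in D$, with the properties below. It is the only solution that satisfies (i).
\begin{enumerate}[(i)]
\item (Two-sided estimates) For each $T>0$, uniformly in $t-s\leq T$ and $x,y\in D$,
$$
r^{D,b}(s,x;t,y)\asymp q^D(t-s,x,y).
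$$
\item (Gradient estimate) Equation \eqref{Du2} holds, and for each $T>0$, uniformly in $t-s\leq T$ and $x,y\in D$,
$$
|\nabla_xr^{D,b}(s,x;t,y)|\preceq\frac{q^D(t-s,x,y)}{\rho(x)\wedge\ell(t-s,x,y)}.
$$
\item (C-K equation) Whenever $0\leq s<a<t$ and $x,y\in D$,
$$
\int_Dr^{D,b}(s,x;a,w)r^{D,b}(a,w;t,y)\dif w=r^{D,b}(s,x;t,y).
$$
\item (Generator) Put $R^{D,b}_{s,t}f(x):=\int_Dr^{D,b}(s,x;t,y)f(y)\dif y$. If $f\in C_c^2(D)$, then
$$
R^{D,b}_{s,t}f(x)=f(x)+\int_s^tR^{D,b}_{s,\tau}\sL_\tau^{D,b}f(x)\dif\tau.
$$
\item (Continuity) If $f\in C_0(D)$, and in particular if $f$ is continuous with compact support in $D$, then $\|R^{D,b}_{s,t}f-f\|_\infty\to0$ as $t\downarrow s$.
\item (H\"older continuity) Suppose also that $b\in\mK_D^\gamma$ with $\gamma\in(0,\alpha-1)$. For each $T>0$, uniformly in $t-s\leq T$ and $x,x',y\in D$,
$$
|\nabla_xr^{D,b}(s,x;t,y)-\nabla_xr^{D,b}(s,x';t,y)|\preceq\frac{|x-x'|^\gamma}{(t-s)^{\gamma/\alpha}}\,
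\frac{q^D(t-s,\widetilde x,y)}{\rho(\widetilde x)\wedge\ell(t-s,\widetilde x,y)}.
$$
\end{enumerate}
\end{theorem}

The proof in \cite{S-X-X} carries two estimates through the iteration, one for the kernel and one for its gradient, each with its own integral lemma. The first rests on a generalized 3-P inequality for $r^D$. Further inductions give \eqref{Du2}, uniqueness and (iii) for short times, and the kernel is then extended to long times.

We iterate only the gradient. It solves a closed equation, and its majorant is the very function $g$ that defines the Kato class. The difference $r^{D,b}-r^D$ vanishes on $\partial D$, so it can be estimated by integrating its gradient along a ray. This removes the generalized 3-P inequality and the iteration built on it. One integral inequality remains, and we prove it with an arbitrary non-increasing weight in time. An exponential weight gives convergence for all times, an indicator gives smallness and differentiability, and a power gives (vi). Both Duhamel formulas, uniqueness and (iii) follow from the resolvent identity \eqref{res}, with no further induction.

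Besides \eqref{Heat}, \eqref{song} and textbook facts, we quote only the Gaussian bounds \eqref{G1}--\eqref{G2} for the Brownian kernel $p_2^D$. They take the place of the bounds on $\nabla_xp_2^D$ and $\nabla_x^2p_2^D$ quoted in \cite{S-X-X}. No result of \cite{S-X-X} is used, but several ideas come from there and from elsewhere. Lemma \ref{3g} sharpens an inequality in the proof of \cite[Lemma 3.3]{S-X-X}, and we prove it by the quasi-metric approach to 3G inequalities (see \cite{K-V,F-N-V}). The estimates of Lemma \ref{grad} are in \cite[Lemma 2.9]{S-X-X}, and our proof is a shortened form of the semigroup and subordination argument given there. Its use of \eqref{Heat} in a higher dimension appears already in \cite{Bo-Ja}. Resolvent kernels and exponential weights \cite{Bi} are classical tools for Volterra equations. For another treatment of gradient perturbation series on long time intervals, see \cite{J-S}.

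\vspace{2mm}
Section 2 contains the estimates that do not involve $b$, and Theorem \ref{main} is proved in Section 3.

A few conventions: all functions are Borel, and $C_0(D)$ is the space of continuous functions on $D$ that tend to zero at $\partial D$. We fix an arbitrary $T>0$. Implicit constants may depend on $d,\alpha,D,T,\gamma$ and $b$.

\section{Estimates for $g(t,x,y)$ and $r^D(t,x,y)$}

For fixed $y$, the quotient $g(t,x,y)/t$ decreases in both $t$ and $|x-y|$. Also,
\begin{equation}\label{gsize}
g(t,x,y)\leq t^{-(d+1)/\alpha},\qquad\int_Dg(t,x,y)\dif y\preceq t^{-1/\alpha}.
\end{equation}
The numbers $a_1=\rho(x)/\ell$ and $a_2=\rho(y)/\ell$ differ by at most $1$. So either both exceed $1$ or both are at most $2$, and in each case $1\wedge(a_1a_2)\asymp(1\wedge a_1)(1\wedge a_2)$. Hence \eqref{song} and \eqref{Heat} give, for $t\leq T$,
\begin{equation}\label{rg}
r^D(t,x,y)\asymp q^D(t,x,y)\asymp\big(\rho(x)\wedge\ell(t,x,y)\big)\,g(t,x,y).
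\end{equation}

\subsection{A 3-P type inequality for $g$}

\begin{lemma}\label{3g}
For all $u,v>0$ and $x,y,z\in D$,
$$
\frac{g(u,x,z)\,g(v,z,y)}{g(u+v,x,y)}\preceq g(u\wedge v,x,z)+g(u\wedge v,y,z).
$$
\end{lemma}

\begin{proof}
The function $h(t,x,y):=(\rho(x)+\rho(y)+\ell)\,\ell^{d+\alpha+1}$, where $\ell=\ell(t,x,y)$, is symmetric in $x,y$ and increasing in $t$. Since $\rho(x)\leq\rho(y)+\ell$, we have
$$
g(t,x,y)\asymp t\rho(y)/h(t,x,y).
$$
Let the subscripts $0,1,2$ indicate evaluation at $(u+v,x,y)$, $(u,x,z)$ and $(v,z,y)$, respectively. Then $\ell_0\leq\ell_1+\ell_2$. If $\ell_2\leq\ell_1$, then $\ell_0\leq2\ell_1$ and $\rho(y)\leq\rho(z)+\ell_1$, so that $h_0\preceq h_1$. In the opposite case $h_0\preceq h_2$ by symmetry. Thus $h_0\preceq h_1+h_2$, and
$$
\frac{g_1g_2}{g_0}\asymp\frac{uv}{u+v}\,\rho(z)\,\frac{h_0}{h_1h_2}\preceq\frac{(u\wedge v)\rho(z)}{h(u,x,z)}+\frac{(u\wedge v)\rho(z)}{h(v,y,z)}.
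$$
It remains to lower the times in both denominators to $u\wedge v$.
\end{proof}

\subsection{Gradient estimates}

Write $\xi_n(u,x):=u^{-n/2}\e^{-c|x|^2/u}$, where the constant $c>0$ may decrease from one occurrence to the next. The kernel $p_2^D(u,x,y)$ is symmetric, tends to zero at $\partial D$, and is at most $\xi_d(u,x-y)$. For $\gamma\in(0,1)$ and all $u>0$, $x,x',y\in D$, it also satisfies
\begin{align}
|\nabla_xp_2^D(u,x,y)|&\preceq\xi_{d+1}(u,x-y),\label{G1}\\
\frac{|\nabla_xp_2^D(u,x,y)-\nabla_xp_2^D(u,x',y)|}{|x-x'|^\gamma}&\preceq\xi_{d+1+\gamma}(u,x-y)+\xi_{d+1+\gamma}(u,x'-y).\label{G2}
\end{align}
See \cite[Theorem 3.1(c),(d)]{E-O}, which covers bounded $C^{1,\gamma}$ domains. That theorem gives \eqref{G2} for $|x-x'|\leq\sqrt u$; for $|x-x'|>\sqrt u$ it follows from \eqref{G1}. If $d=1$, then $D$ is an interval, and both bounds can be read off from the method of images for $u\leq1$ and from the sine series for $u>1$.

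\begin{lemma}\label{grad}
Let $\gamma\in(0,1)$. For $t>0$ and $x,x',y\in D$, we have $r^D(t,\cdot,y)\in C^1(D)$ and
\begin{align}
|\nabla_xr^D(t,x,y)|&\preceq g(t,x,y),\label{gr1}\\
|\nabla_xr^D(t,x,y)-\nabla_xr^D(t,x',y)|&\preceq\frac{|x-x'|^\gamma}{t^{\gamma/\alpha}}\big[g(t,x,y)+g(t,x',y)\big].\label{gr2}
\end{align}
\end{lemma}

\begin{proof}
First, $p_2^D(u,z,y)\preceq\rho(y)\xi_{d+1}(u,z-y)$. This is clear if $\rho(y)\geq\sqrt u$. Otherwise, integrate the bound \eqref{G1} for $p_2^D(u,\cdot,z)$ along the segment from $y$ to a nearest boundary point; every point $w$ of this segment has $|w-z|^2\geq\frac12|y-z|^2-u$. Now use
$$
\nabla_xp_2^D(u,x,y)=\int_D\nabla_xp_2^D(u/2,x,z)\,p_2^D(u/2,z,y)\dif z
$$
and convolve the Gaussians. This shows that \eqref{G1} and \eqref{G2} have second versions, in which each $\xi_n$ is replaced by $\rho(y)\xi_{n+1}$.

Next, for every real $n\geq1$,
\begin{equation}\label{shift}
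\int_0^\infty\xi_n(u,x-y)\mu(t,u)\dif u\preceq t\,\ell(t,x,y)^{-n-\alpha}.
\end{equation}
For integers $n$ this is \eqref{Heat} in dimension $n$, and H\"older's inequality gives it between consecutive integers. The case $x=y$, together with \eqref{G1}, allows us to differentiate \eqref{sub} under the integral sign. The two versions of \eqref{G1} then bound $|\nabla_xr^D(t,x,y)|$ by constant multiples of $t\ell^{-d-\alpha-1}$ and of $\rho(y)t\ell^{-d-\alpha-2}$. The smaller of these is $g(t,x,y)$. In \eqref{G2} the larger term is the one at $\widetilde x$, so in the same way its two versions bound the left side of \eqref{gr2} by a constant multiple of $|x-x'|^\gamma\ell(t,\widetilde x,y)^{-\gamma}g(t,\widetilde x,y)$. Since $\ell\geq t^{1/\alpha}$, this proves \eqref{gr2}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $b\in\mK_D^0$ and $0\leq s<t\leq s+T$. For a non-increasing weight $\omega:(0,\infty)\to[0,\infty)$, put
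$$
N(\omega):=\sup_{a\geq0,\,w\in D,\,\pm}\int_0^T\!\!\!\int_D\omega(u)g(u,w,z)|b(a\pm u,z)|\dif z\dif u,
$$
and let $\kappa(\eps):=N(1_{(0,\eps]})$.

\begin{lemma}\label{weights}
We have $\kappa(\eps)\to0$ as $\eps\downarrow0$, $N(1)<\infty$, and $N(\e^{-\lambda u})\to0$ as $\lambda\to\infty$. If $b\in\mK_D^\gamma$, then also $N(u^{-\gamma/\alpha})<\infty$.
\end{lemma}

\begin{proof}
The first claim holds because $\kappa(\eps)\leq K_b^0(\eps)$. Choose $\eps$ with $K_b^0(2\eps)<\infty$. For $u\in[\eps,2\eps]$ and integers $j\geq1$, the monotonicity of $g(u,w,z)/u$ gives $g(u+j\eps,w,z)\leq(j+1)g(u,w,z)$. Replacing $a$ by $a\pm j\eps$, we see that the interval $[(j+1)\eps,(j+2)\eps]$ contributes at most $(j+1)K_b^0(2\eps)$ to $N(1)$. Hence $N(1)<\infty$. The last two claims follow by taking $\eps$ small in
\begin{equation*}
N(\e^{-\lambda u})\leq\kappa(\eps)+\e^{-\lambda\eps}N(1),\qquad N(u^{-\gamma/\alpha})\leq\eps^{-\gamma/\alpha}\big(K_b^\gamma(\eps)+N(1)\big).\qedhere
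\end{equation*}
\end{proof}

\begin{lemma}\label{integral}
There is a constant $C_0=C_0(d,\alpha)$ such that for all weights $\omega$ as above and all $x,y\in D$,
$$
\int_s^t\!\!\!\int_D\omega(\tau-s)g(\tau-s,x,z)|b(\tau,z)|g(t-\tau,z,y)\dif z\dif\tau\leq C_0N(\omega)g(t-s,x,y).
$$
\end{lemma}

\begin{proof}
Let $u:=(\tau-s)\wedge(t-\tau)$, so that $\omega(\tau-s)\leq\omega(u)$. By Lemma \ref{3g}, the integrand is at most a constant times
$$
g(t-s,x,y)\,\omega(u)\big[g(u,x,z)+g(u,y,z)\big]|b(\tau,z)|.
$$
We have $\tau=s+u$ on the first half of $(s,t)$ and $\tau=t-u$ on the second. This leaves four integrals, each bounded by $N(\omega)$.
\end{proof}

Let $\sG$ be the class of scalar or $\mR^d$-valued kernels $F$ with $|F(s,x;t,y)|\preceq g(t-s,x,y)$. For $F,H\in\sG$, with $H$ vector-valued, define
$$
(F\star H)(s,x;t,y):=\int_s^t\!\!\!\int_DF(s,x;\tau,z)\,\big[b(\tau,z)\cdot H(\tau,z;t,y)\big]\dif z\dif\tau.
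$$
By Lemma \ref{integral} with $\omega=1$, this integral converges absolutely and $F\star H\in\sG$. The same bound and Fubini's theorem show that $\star$ is associative. Put
$$
r_0(s,x;t,y):=r^D(t-s,x,y),\qquad G_0:=\nabla_xr_0,\qquad G_{k+1}:=G_0\star G_k.
$$
By \eqref{rg}, \eqref{gr1} and the boundedness of $\rho$, all these kernels belong to $\sG$.

\begin{lemma}\label{series}
The series $G:=\sum_{k\geq0}G_k$ converges, $G\in\sG$, and
\begin{equation}\label{res}
G=G_0+G_0\star G=G_0+G\star G_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the constant in \eqref{gr1}, and choose $\lambda>0$ with $MC_0N(\e^{-\lambda u})\leq\frac12$. Then
$$
|G_k(s,x;t,y)|\leq2^{-k}M\e^{\lambda(t-s)}g(t-s,x,y).
$$
Indeed, this holds for $k=0$, and it passes from $k$ to $k+1$ by Lemma \ref{integral}, because $\e^{\lambda(t-\tau)}=\e^{\lambda(t-s)}\e^{-\lambda(\tau-s)}$. Thus the series converges and $G\in\sG$. By associativity $G_{k+1}=G_0\star G_k=G_k\star G_0$, and summing over $k$ by dominated convergence gives \eqref{res}.
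\end{proof}

The next lemma passes from the gradient to the kernel.

\begin{lemma}\label{ray}
The kernel $\Phi:=r_0\star G$ is $C^1$ in $x\in D$, with $\nabla_x\Phi=G_0\star G$, and
\begin{equation}\label{small}
|\Phi(s,x;t,y)|\preceq\kappa(t-s)\,r^D(t-s,x,y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s,t,y$, and write $\Phi(x):=\Phi(s,x;t,y)$ and $g(x):=g(t-s,x,y)$. By \eqref{gsize}, $g(x)$ is bounded. For $0<\eps\leq t-s$, let $\Phi_\eps$ and $\Psi_\eps$ be the integrals defining $r_0\star G$ and $G_0\star G$, restricted to $\tau>s+\eps$. By \eqref{rg} we have $r^D(u,x,z)\preceq\rho(x)g(u,x,z)$. So Lemma \ref{integral} with $\omega=1_{(0,\eps]}$ gives
\begin{equation}\label{trunc}
|\Phi-\Phi_\eps|(x)\preceq\kappa(\eps)\rho(x)g(x),\qquad|G_0\star G-\Psi_\eps|(x)\preceq\kappa(\eps)g(x).
\end{equation}
Since $D$ is bounded, $g(u,x,z)\leq C_\eps\, g(u,x_0,z)$ for $u\in[\eps,T]$ and all $x,x_0,z\in D$. Hence the integrand of $\Psi_\eps$ has an integrable majorant independent of $x$. It follows that $\Phi_\eps\in C^1(D)$ and $\nabla\Phi_\eps=\Psi_\eps$. By \eqref{trunc}, $\Phi_\eps\to\Phi$ and $\Psi_\eps\to G_0\star G$ uniformly as $\eps\downarrow0$. This proves the first assertion.

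Now take $\eps=t-s$, so that $\Phi_\eps$ and $\Psi_\eps$ vanish. With $\kappa:=\kappa(t-s)$, \eqref{trunc} reads
$$
|\Phi(x)|\preceq\kappa\,\rho(x)g(x),\qquad|\nabla\Phi(x)|\preceq\kappa\,g(x).
$$
In particular $\Phi$ tends to zero at $\partial D$. Choose a unit vector $\nu$ with $x-y=|x-y|\nu$, and let $\theta_0$ be the first $\theta>0$ for which $x+\theta\nu\in\partial D$. Writing $\ell:=\ell(t-s,x,y)$, we have $\ell(t-s,x+\theta\nu,y)=\ell+\theta$. Therefore
$$
|\Phi(x)|\preceq\kappa\int_0^{\theta_0}g(x+\theta\nu)\dif\theta\leq\kappa\,g(x)\int_0^\infty\Big(1+\frac{\theta}{\ell}\Big)^{-d-\alpha-1}\dif\theta\leq\kappa\,\ell\,g(x).
$$
Altogether $|\Phi(x)|\preceq\kappa\,(\rho(x)\wedge\ell)\,g(x)$, which is \eqref{small} by \eqref{rg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
$$
r^{D,b}:=r_0+r_0\star G\in\sG.
$$
This formula does not involve $T$, so it defines $r^{D,b}$ for all $0\leq s<t$. By \eqref{res},
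$$
r^{D,b}\star G_0=r_0\star(G_0+G\star G_0)=r_0\star G=r^{D,b}-r_0,
$$
which is \eqref{Du1}. Conversely, if $F\in\sG$ and $F=r_0+F\star G_0$, then \eqref{res} gives
$$
r_0\star G=F\star(G-G_0\star G)=F\star G_0=F-r_0,
$$
so that $F=r^{D,b}$. By \eqref{rg}, any kernel satisfying (i) lies in $\sG$ for every $T$. This proves uniqueness.

\vspace{2mm}\noindent
(i) and (iii). By \eqref{small} we have $|r^{D,b}|\preceq r_0$, which gives the upper bound in (i). Fix $a>0$. Let $F(s,x;t,y)$ be the integral in (iii) if $s<a<t$, and $r^{D,b}(s,x;t,y)$ otherwise. The semigroup property of $r^D$ shows that $|F|\preceq r_0$, so $F\in\sG$. Clearly $F$ satisfies \eqref{Du1} when $a\notin(s,t)$. When $s<a<t$, we apply \eqref{Du1} to $r^{D,b}(a,w;t,y)$ and get
\begin{align*}
F(s,x;t,y)&=\int_Dr^{D,b}(s,x;a,w)r^D(t-a,w,y)\dif w\\
&\quad+\int_a^t\!\!\!\int_DF(s,x;\tau,z)\,b(\tau,z)\cdot\nabla_zr^D(t-\tau,z,y)\dif z\dif\tau.
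\end{align*}
Next we apply \eqref{Du1} to $r^{D,b}(s,x;a,w)$, and use the semigroup identity for $r^D$ and its derivative in the first space variable. The first term becomes
$$
r^D(t-s,x,y)+\int_s^a\!\!\!\int_DF(s,x;\tau,z)\,b(\tau,z)\cdot\nabla_zr^D(t-\tau,z,y)\dif z\dif\tau.
$$
All interchanges are justified by Lemma \ref{integral}, \eqref{gr1} and \eqref{gsize}. So $F$ solves \eqref{Du1}, and uniqueness in $\sG$ gives (iii).

By \eqref{small} and Lemma \ref{weights}, there is an integer $n$ such that $r^{D,b}\geq\frac12r_0$ whenever $t-s\leq T/n$. For $t-s\leq T$, cut $[s,t]$ into $n$ equal parts and use (iii) to obtain $r^{D,b}\geq2^{-n}r_0$. In view of \eqref{rg}, this completes (i).

\vspace{2mm}\noindent
(ii) By Lemma \ref{ray} and \eqref{res}, $\nabla_xr^{D,b}=G_0+G_0\star G=G$. Hence \eqref{Du2} is the definition of $r^{D,b}$. By \eqref{rg}, the gradient estimate is the statement that $G\in\sG$.

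\vspace{2mm}\noindent
(iv) Let $R_t$ be the operator with kernel $r^D(t,\cdot,\cdot)$, and write $b_\tau:=b(\tau,\cdot)$. The killed Brownian semigroup is strongly continuous on $C_0(D)$, and the domain of its generator contains $C_c^2(D)$; see \cite[Chapter 2]{C-Z}. By Phillips' theorem \cite[Theorem 32.1]{Sa}, both properties pass to the subordinate semigroup $R_t$, whose generator is $A$. Thus, for $f\in C_c^2(D)$, the function $Af$ is bounded and
\begin{equation}\label{dynkin}
R_{t-\tau}f=f+\int_\tau^tR_{u-\tau}Af\,\dif u.
\end{equation}
By \eqref{gr1} and \eqref{gsize}, $\|\nabla R_vAf\|_\infty\preceq v^{-1/\alpha}\|Af\|_\infty$. This is integrable at $v=0$, so \eqref{dynkin} may be differentiated in $x$ under the integral sign. For bounded $\varphi$, \eqref{Du1} gives
\begin{equation}\label{op}
R^{D,b}_{s,t}\varphi=R_{t-s}\varphi+\int_s^tR^{D,b}_{s,\tau}\big(b_\tau\cdot\nabla R_{t-\tau}\varphi\big)\dif\tau.
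\end{equation}
Take $\varphi=f$ and insert \eqref{dynkin} in both terms. Since $\int_s^tR^{D,b}_{s,\tau}|b_\tau|\dif\tau\preceq N(1)$, Fubini's theorem applies and yields
\begin{align*}
R^{D,b}_{s,t}f&=f+\int_s^tR^{D,b}_{s,\tau}(b_\tau\cdot\nabla f)\dif\tau\\
&\quad+\int_s^t\Big[R_{u-s}Af+\int_s^uR^{D,b}_{s,\tau}\big(b_\tau\cdot\nabla R_{u-\tau}Af\big)\dif\tau\Big]\dif u.
\end{align*}
By \eqref{op} with $\varphi=Af$, the square bracket equals $R^{D,b}_{s,u}Af$. This proves (iv).

\vspace{2mm}\noindent
(v) By \eqref{small}, $\|R^{D,b}_{s,t}f-R_{t-s}f\|_\infty\preceq\kappa(t-s)\|f\|_\infty$. This tends to zero as $t\downarrow s$, and so does $\|R_{t-s}f-f\|_\infty$, by strong continuity.

\vspace{2mm}\noindent
(vi) Apply \eqref{gr2} to both occurrences of $G_0$ in $G=G_0+G_0\star G$. Then use Lemma \ref{integral} with $\omega(u)=u^{-\gamma/\alpha}$, once at $x$ and once at $x'$. This gives
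\begin{align*}
|G(s,x;t,y)-G(s,x';t,y)|&\preceq|x-x'|^\gamma\big[(t-s)^{-\gamma/\alpha}+N(u^{-\gamma/\alpha})\big]\\
&\qquad\times\big[g(t-s,x,y)+g(t-s,x',y)\big].
\end{align*}
By Lemma \ref{weights} and $t-s\leq T$, the first bracket is at most a constant times $(t-s)^{-\gamma/\alpha}$. The second is at most $2g(t-s,\widetilde x,y)$. Since $G=\nabla_xr^{D,b}$, (vi) now follows from \eqref{rg}.
\end{proof}

\end{document}
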